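# When restricting a model class helps: a short proof and a sharp correction of the Handina–Mazumdar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Handina and Mazumdar (NeurIPS 2024) concerns smooth, convex, strongly monotone games. It says that if the Nash equilibrium is not Pareto optimal and the opponent's best response has nonzero Jacobian, then the learner can lower its equilibrium loss by restricting its own action set. We show that the statement as printed is true when the opponent's action is one-dimensional, and false in every higher dimension. We give a proof of a few lines that covers every game to which the original argument applies. We also show that our hypotheses are the weakest possible in terms of the dimensions, the Jacobian, or the Jacobian together with the learner's gradient.

## 1. The statement and its history

A learner chooses $\theta\in\Theta\subseteq\mathbb R^d$ and an environment chooses $e\in\mathcal E\subseteq\mathbb R^m$. Both sets are closed and convex. The players minimize differentiable losses $f_l(\theta,e)$ and $f_e(\theta,e)$. Let $x^*=(\theta^*,e^*)$ be a Nash equilibrium. The hypotheses of [1, Assumption 3.2 and Theorem 3.4] are as follows.

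* **(H1)** The map $F=(\nabla_\theta f_l,\nabla_e f_e)$ is strongly monotone: for some $\mu>0$ and all $x,x'$,
$$\langle F(x)-F(x'),x-x'\rangle\ge\mu\|x-x'\|^2 .$$
* **(H2)** Both losses are jointly convex and have Lipschitz gradients.
* **(H3)** The point $\theta^*$ is interior to $\Theta$, and the best response $b(\theta)=\arg\min_{e\in\mathcal E}f_e(\theta,e)$ has a nonzero derivative at $\theta^*$.
* **(H4)** The equilibrium is not Pareto optimal: some feasible $\hat x$ has $f_l(\hat x)<f_l(x^*)$ and $f_e(\hat x)\le f_e(x^*)$.

By (H1), $f_e(\theta,\cdot)$ is strongly convex. So $b$ is well defined and $b(\theta^*)=e^*$. Write
$$J=Db(\theta^*)\in\mathbb R^{m\times d},\qquad g=\nabla_e f_l(x^*)\in\mathbb R^m .$$
Say that a restriction $\Theta'\subset\Theta$ **helps** if the game on $\Theta'\times\mathcal E$ has a Nash equilibrium $x'$ with $f_l(x')<f_l(x^*)$.

> **Printed statement** [1, Theorem 3.4]. Under (H1)–(H4), some restriction helps.

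### Previous work

The proof in [1, Appendix B.1] has four steps.

1. Compute that $\varphi(\theta)=f_l(\theta,b(\theta))$ has gradient $J^{\mathsf T}g$ at $\theta^*$, and argue that this is nonzero.
2. Choose a descent direction and move along it to a point $\theta'$.
3. Cut $\Theta$ with two half-spaces so that $(\theta',b(\theta'))$ becomes an equilibrium.
4. Choose the step size by a second-order Taylor expansion of $\varphi$.

The same argument is reused in [2, proof of Proposition 3.3]. I know of no simpler published proof and no earlier correction.

Step 1 infers $J^{\mathsf T}g\ne0$ from $J\ne0$ and $g\ne0$. This inference is invalid when $m\ge2$. Step 4 also uses a Hessian of $\varphi$ whose existence is not assumed.

The ideas used below are classical. The value of commitment goes back to von Stackelberg [3] and Schelling [4]; see also Simaan and Cruz [5]. Commitment to a subset of one's actions, with a single action as the extreme case, is studied in [6, 7]. For scalar actions, the first-order condition for a leader to gain over an interior Nash equilibrium appears, for example, in Fujimoto and Kaneko [8].

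### What is new

**The printed statement is false, so it has no proof in its full generality.** This paper proves the following.

* **A shorter proof of the corrected theorem** (Theorem 1). It eliminates steps 2–4. It gives the printed statement unchanged for $m=1$ and every $d$. In all dimensions it covers the case $J^{\mathsf T}g\neq0$, which is exactly when the descent direction required in [1] exists.
* **A counterexample** to the printed statement in the smallest possible dimensions (Theorem 2).
* **Sharpness** of each corrected hypothesis (Theorem 3).

Section 5 adds that the printed conclusion holds generically, and that the helpful model class can be taken convex and full-dimensional. No result of [1] is used in any proof.

## 2. The corrected theorem and its proof

**Theorem 1.** *Assume (H1)–(H4). Some restriction helps in each of these cases:*

* *(a) $m=1$;*
* *(b) $J$ has rank $m$;*
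* *(c) $J^{\mathsf T}g\ne0$.*

**Proof.** Suppose that no restriction helps. For each $\theta\in\Theta$, the pair $(\theta,b(\theta))$ is a Nash equilibrium on $\{\theta\}\times\mathcal E$. Hence $\theta^*$ minimizes $f_l(\theta,b(\theta))$. It also minimizes $f_l(\theta,e^*)$, because $x^*$ is an equilibrium. Both gradients therefore vanish at the interior point $\theta^*$:
$$\nabla_\theta f_l(x^*)+J^{\mathsf T}g=0,\qquad \nabla_\theta f_l(x^*)=0 .$$
So $J^{\mathsf T}g=0$, which contradicts (c). In cases (a) and (b), $J^{\mathsf T}$ is injective (in case (a), because $J\neq0$), so $g=0$. Then $\nabla f_l(x^*)=0$, and $x^*$ minimizes the convex function $f_l$. This contradicts (H4). ∎

The proof uses only the chain rule, the vanishing of a gradient at an interior minimum, and the fact that a critical point of a convex function is a minimum.

It also needs less than (H1)–(H4). The map $b$ can be any selection of best responses that satisfies $b(\theta^*)=e^*$ and is differentiable at $\theta^*$. Strong monotonicity, Lipschitz gradients, convexity of $f_e$ and the second inequality in (H4) are then unnecessary. Case (c) uses neither convexity nor (H4).

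## 3. The printed statement is false

**Theorem 2.** *Let $\Theta=[-2,2]$ and $\mathcal E=[-2,2]^2$. Write $e=(y,z)$ and set*
$$f_l=\theta^2+y-z,\qquad f_e=\tfrac12(y-\theta)^2+\tfrac12(z-\theta)^2+\theta .$$
*This game satisfies (H1)–(H4), and no restriction helps. The same holds with $\Theta=\mathbb R$ and $\mathcal E=\mathbb R^2$.*

**Proof.** We check the hypotheses in order.

(H1) The map $F(\theta,y,z)=(2\theta,\;y-\theta,\;z-\theta)$ is linear, and
$$\langle F(x),x\rangle=\theta^2+\tfrac12(y^2+z^2)+\tfrac12(y-\theta)^2+\tfrac12(z-\theta)^2\ge\tfrac12\|x\|^2 .$$

(H2) Each loss is a linear function plus a positive combination of squares of linear functions.

(H3) The learner's unique best response is always $0$, and $b(\theta)=(\theta,\theta)$. So the unique equilibrium is the origin, where both losses are $0$. It is interior, and $J=(1,1)^{\mathsf T}\ne0$.

(H4) At $(\theta,y,z)=(-\tfrac12,-1,0)$ we have $f_l=-\tfrac34$ and $f_e=-\tfrac14$.

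Now let $\Theta'$ be any subset of $\Theta$. At any equilibrium on $\Theta'\times\mathcal E$, the environment plays its best response $y=z=\theta$. The learner's loss is then $\theta^2\ge0=f_l(x^*)$. ∎

In this game the learner can move the environment along $(1,1)$, but its own loss depends on $e$ only along $(1,-1)$. Every entry of $J$ is nonzero, $J$ has full column rank, both equilibrium actions are interior, and the Pareto improvement is strict for both players. Adding all of these as assumptions would therefore not repair the printed statement.

## 4. The corrected hypotheses are sharp

Under (H1)–(H4) we always have $g\ne0$. Indeed $\nabla_\theta f_l(x^*)=0$, and $x^*$ does not minimize the convex function $f_l$. So the only pairs $(J,g)$ not covered by Theorem 1 have $J\ne0$, $g\ne0$ and $J^{\mathsf T}g=0$. Every such pair occurs in a counterexample.

**Theorem 3.** *Let $J\in\mathbb R^{m\times d}$ and $g\in\mathbb R^m$ be nonzero, with $J^{\mathsf T}g=0$. There is a quadratic game on $\mathbb R^d\times\mathbb R^m$ that satisfies (H1)–(H4), has these values of $J$ and $g$, and admits no helpful restriction.*

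**Proof.** Put $c=(1+\|J\|^2)/2$, where $\|J\|$ is the operator norm. Choose $u\in\mathbb R^d$ with $\|u\|=\|g\|$, and set
$$f_l=c\|\theta\|^2+\langle g,e\rangle,\qquad f_e=\tfrac12\|e-J\theta\|^2+\langle u,\theta\rangle .$$
Both losses are convex quadratics, which gives (H2). The map $F=(2c\theta,\;e-J\theta)$ is linear. Since $\langle J\theta,e\rangle\le\frac12\|J\|^2\|\theta\|^2+\frac12\|e\|^2$, we have
$$\langle F(x),x\rangle=2c\|\theta\|^2+\|e\|^2-\langle J\theta,e\rangle\ge\tfrac12\|x\|^2 ,$$
which gives (H1).

The equilibrium is the origin, where both losses vanish. Also $b(\theta)=J\theta$ and $\nabla_ef_l=g$. This gives (H3) and the prescribed values of $J$ and $g$.

At $\theta=-t^2u$ and $e=J\theta-tg$, the losses are
$$f_l=(ct^4-t)\|g\|^2,\qquad f_e=-\tfrac12t^2\|g\|^2 .$$
Both are negative for small $t>0$, which gives (H4).

Finally, every equilibrium of a restricted game has $e=J\theta$. There $f_l=c\|\theta\|^2+\langle J^{\mathsf T}g,\theta\rangle=c\|\theta\|^2\ge0$. ∎

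A nonzero $g$ with $J^{\mathsf T}g=0$ exists whenever $\operatorname{rank}J<m$. A nonzero $J$ of rank less than $m$ exists whenever $m\ge2$. Theorems 1 and 3 therefore give a complete classification.

| Data held fixed | The printed statement holds for all games with these data if and only if |
|---|---|
| the dimensions $d,m\ge1$ | $m=1$ |
| a nonzero Jacobian $J$ | $\operatorname{rank}J=m$ |
| nonzero $J$ and $g$ | $J^{\mathsf T}g\ne0$ |

The table concerns guarantees over classes of games. An individual game with $J^{\mathsf T}g=0$ may still have a helpful restriction if $b$ is nonlinear.

If $b$ is affine, as in unconstrained quadratic games, then (c) is necessary for each individual game. To see this, use convexity and $\nabla_\theta f_l(x^*)=0$ to get
$$f_l(\theta,b(\theta))\ \ge\ f_l(x^*)+\langle g,\,b(\theta)-e^*\rangle\ =\ f_l(x^*)+\langle J^{\mathsf T}g,\,\theta-\theta^*\rangle .$$
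When $J^{\mathsf T}g=0$, this shows that no restriction helps.

## 5. Two complements

Neither result in this section is needed for Theorem 1. The first shows that, under exactly the printed hypotheses, the conclusion holds after almost every linear perturbation of the learner's loss.

**Proposition 4.** *Assume (H1)–(H4). For $a\in\mathbb R^m$, replace $f_l$ by $f_l+\langle a,e\rangle$. The new game has a helpful restriction for every $a$ outside an affine subspace of codimension $\operatorname{rank}J\ge1$.*

**Proof.** The replacement leaves $F$, $b$, $x^*$ and $J$ unchanged, and turns $g$ into $g+a$. Case (c) of Theorem 1 does not use (H4), so it applies unless $a\in-g+\ker J^{\mathsf T}$. ∎

The statement in [1] allows any subset of $\Theta$, including a singleton. The second complement shows that nothing is lost by using singletons. One of the two half-spaces of [1] is enough to enlarge the class.

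**Proposition 5.** *In each case of Theorem 1, some helpful restriction is the intersection of $\Theta$ with one closed half-space, has nonempty interior, and gives a game with a unique equilibrium.*

**Proof.** The proof of Theorem 1 reaches its contradiction as soon as $\theta^*$ is a local minimizer of $f_l(\theta,b(\theta))$. Hence there is an interior point $\theta'$ of $\Theta$ such that $x'=(\theta',b(\theta'))$ satisfies $f_l(x')<f_l(x^*)$. Put
$$p=\nabla_\theta f_l(x'),\qquad \Theta'=\{\theta\in\Theta:\langle p,\theta-\theta'\rangle\ge0\}.$$
By convexity, $\theta'$ minimizes $f_l(\cdot,b(\theta'))$ on $\Theta'$. So $x'$ is an equilibrium on $\Theta'\times\mathcal E$.

Let $x$ be any equilibrium on this convex set. First-order optimality gives $\langle F(x),x'-x\rangle\ge0$ and $\langle F(x'),x-x'\rangle\ge0$. Adding these and applying (H1) gives $x=x'$.

It follows that $\theta^*\notin\Theta'$, since otherwise $x^*$ would be a second equilibrium. Thus $p\ne0$, and $\Theta'$ is a proper subset of $\Theta$ cut out by a half-space. It contains a half-ball centered at $\theta'$, so it has nonempty interior. ∎

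## References

1. T. Handina and E. Mazumdar, *Understanding Model Selection for Learning in Strategic Environments*, NeurIPS 2024. arXiv:2402.07588.
2. T. Handina, Y. Diao, A. Wierman and E. Mazumdar, *Strategic Decision Focused Learning*, arXiv:2609.14907, 2026.
3. H. von Stackelberg, *Marktform und Gleichgewicht*, Springer, 1934.
4. T. C. Schelling, *The Strategy of Conflict*, Harvard University Press, 1960.
5. M. Simaan and J. B. Cruz, Jr., *On the Stackelberg strategy in nonzero-sum games*, Journal of Optimization Theory and Applications 11 (1973), 533–555.
6. S. Bade, G. Haeringer and L. Renou, *Bilateral commitment*, Journal of Economic Theory 144 (2009), 1817–1831.
7. J. Bizzotto, T. Hinnosaar and A. Vigier, *The Limits of Commitment*, CEPR Discussion Paper DP17307, 2022.
8. Y. Fujimoto and K. Kaneko, *Functional Dynamics by Intention Recognition in Iterated Games*, arXiv:1810.01740, 2018.
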